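# On Universal Polymorphic Gates in Sub-Excitable Chemical Medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polymorphic gate changes its logical function in response to a control signal. Simulations have shown that illumination can switch a vesicle of light-sensitive Belousov–Zhabotinsky (BZ) medium between two functions, XNOR and NOR. We prove that the Oregonator model restricts neither the number nor the choice of functions. For any finite list of Boolean functions we construct fixed stimulus patterns, one for each input and one constant, in a single homogeneous vesicle. At the $j$-th level of uniform illumination the vesicle emits a circular wave if the $j$-th function is true. Otherwise all excitation dies permanently. In particular, one gate implements all sixteen two-input functions. The result holds near the limit of excitability, for all sufficiently small values of the time-scale ratio $\epsilon$.

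## 1. Introduction

Chemical logic has followed two routes. One is to design the kinetics. This yields universal computers in well-stirred reactors [Hjelmfelt et al., 1991; Magnasco, 1997] and in reaction-diffusion systems [arXiv:2612.19500]. The other is to take a given reaction and compute with its waves, as Tóth and Showalter [1995] did with the BZ reaction in capillaries. Later BZ circuits used networks of discs [Holley et al., 2011], channels with periodically lit valves [Stevens et al., 2012] and channels drawn with light [Adamatzky, 2017]. A reaction can also be turned into a gate by a timed sequence of external conditions [Egbert et al., 2018].

Collision-based computing dispenses with channels and lets wave-fragments interact in a uniform medium [Adamatzky, 2004]. The closest work to ours is that of Adamatzky, De Lacy Costello and Bull [2010]. They found numerically that collisions in one vesicle, with the help of a constant input, give XNOR at one illumination and NOR at another. De Lacy Costello et al. [2011] obtained light-dependent gates at channel junctions, again with at most two non-constant functions per output. These findings rest on simulation or experiment. We know of no proof of polymorphism for the Oregonator equations.

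Which lists of functions can one vesicle implement when only a uniform, constant illumination is varied? We prove that every finite list is possible, with any number of inputs and in any order (Proposition 9). The vesicle has no internal walls, all stimuli are applied at the same instant, and the output needs no clock. There are two costs. The inputs are shaped stimuli rather than fragments entering through pores. Also, $\epsilon$ must be small, and we make no claim for the value $0.022$ used in the simulations.

Section 2 gives the model and the comparison tools. Section 3 analyses a collision in which two fragments either merge or narrowly miss. Section 4 cascades such collisions into gates.

## 2. Methods

We study the light-sensitive Oregonator [Field & Noyes, 1974; Beato & Engel, 2003]

$$
u_t=\frac1\epsilon\,g(u,fv+\phi)+D_u\Delta u,\qquad v_t=u-v,\qquad g(u,w)=u-u^2-w\,\frac{u-q}{u+q},\tag{1}
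$$

with $f=1.4$, $q=0.002$ and illumination $\phi$. A vesicle is a disc with a no-flux membrane. To *stimulate* a set $S$ is to start from the uniform rest state and put $u=1$ on $S$. Solutions remain in the invariant square $q\le u,v\le1$.

**Kinetics.** Write $g=(H(u)-w)(u-q)/(u+q)$, where $H(u)=u(1-u)(u+q)/(u-q)$. The numerator of $H'$ is $-2u^3+(1+2q)u^2-2q(1-q)u-q^2$. It has at most two positive roots and is positive at $0.4$. So on $(q,\infty)$ the function $H$ falls, rises and falls. For $w$ between its two extreme values, $g$ has three simple zeros $u_-(w)<u_0(w)<u_+(w)$. Here $u_\pm'<0$ and $u_+>0.4$.

The integral $I(w)=\int_{u_-}^{u_+}g\,du$ has $I'<0$ and a unique zero $w_*$. Put $u_\pm^*=u_\pm(w_*)$. Since $H(0.04)<0.043$ and $H(1/2)>1/4$, we have $I(1/8)\ge\int_0^{1/2}(u-u^2-\frac18)\,du>0$. Hence $w_*>1/8$, and

$$
u_-^*<0.04<u_0(w_*),\qquad \phi_*:=w_*-fu_-^*>0.069>H(0.04).\tag{2}
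$$

For $w$ near $w_*$ there is an increasing front $Q_w$ from $u_-$ to $u_+$ with $Q_w''-V_wQ_w'+g(Q_w,w)=0$. It is unique up to translation, depends continuously on $w$, and has uniformly exponential tails [Fife & McLeod, 1977]. From $V_w\int Q_w'^2=I(w)$ we get $V_w=(\alpha+o(1))(w_*-w)$ with $\alpha>0$.

**Scaling.** Fix $\lambda>0$. For small $\delta>0$ put $w(\beta)=w_*-\delta\beta/\alpha$ and

$$
\epsilon=\frac{\lambda\delta^3}{\alpha f(u_+^*-u_-^*)},\qquad \phi=w(a)-fu_-(w(a)),\qquad 0.9\le a\le1.1.\tag{3}
$$

The rest state is $u=v=u_-(w(a))$. The parameter $a$ changes only the illumination, and larger $a$ means dimmer light. Measure length in units of $\sqrt{\epsilon D_u}/\delta$ and time in units of $\epsilon/\delta^2$. Define $b$ by $fv+\phi=w(b)$. Then (1) becomes

$$
u_t=\Delta u+\delta^{-2}g(u,w(b)),\qquad b_t=-\lambda\frac{u-v}{u_+^*-u_-^*},\qquad b|_{t=0}=a,\tag{4}
$$

in a disc $|p|\le R$, where we fix $R>2$. This is the weakly excitable scaling of Hakim and Karma [1999]. At $a=1$, $\lambda$ is their parameter $B$, and their asymptotic theory places sub-excitability above $B\approx0.535$. Our proofs cover every $\lambda>0$.

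**Excited and quiet sets.** Consider a sequence of solutions with $\delta\to0$ and parameters tending to $a$. Let their stimuli differ from a compact set $S\subset\{|p|<R\}$ only within $o(1)$ of $\partial S$. Fix a level $u_e$ strictly between $\max(0.4,u_0(w_*))$ and $u_+^*$.

Let $E$ consist of the space-time points having a neighbourhood on which eventually $u\ge u_e$. Define $G$ in the same way by $u\le0.04$, and let $K$ be the complement of $G$. Time sections are written $E(t)$, and so on. Let $\theta^-(p,t)$ and $\theta^+(p,t)$ be the lengths of time that $p$ has spent in $E$ and in $K$ up to time $t$. The functions

$$
b_E=a-\lambda\theta^+,\qquad b_G=-a+\lambda\theta^-
$$

are lower semicontinuous. For a moving region, $V$ denotes the outward normal velocity and $\kappa$ the curvature, positive for a disc.

Sharp-interface limits of systems like (4) go back to Chen [1992] and Soravia and Souganidis [1996]. We need a local form that remains valid through collisions. We prove it by the method of Barles and Souganidis [1998].

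**Proposition 1.**

*(a) The interior of $S$ lies in $E(0)$ and its complement in $G(0)$. If $S\subset\{|p|<r(0)\}$ and $r'>a-1/r$, then $K(t)\subset\{|p|\le r(t)\}$ while $r<R$.*

*(b) Let $U$ be $E$ or $G$, and let $t_0>0$ and $|p_0|<R$. Near $(p_0,t_0)$ let $\Omega(t)$ be a smoothly moving region, with $p_0\in\partial\Omega(t_0)$, whose interior lies in $U(t)$ for $t<t_0$. If $V+\kappa<b_U$ at $(p_0,t_0)$, then $p_0\in U(t_0)$.*

*Proof. Step 1: bounds away from fronts.* On a bounded time interval $|b|\le C_0$. So $v=u_-^*+O(\delta)$, and $u\ge u_-(w(-C_0))$ by comparison with a constant. Consequently $b\le a+o(1)$.

Suppose $b\ge\beta$ near a compact set $Y$ that avoids the membrane and $t=0$. Then on $Y$

$$
u\ge u_-(w(\beta))-O(\delta^2),\qquad\text{and}\qquad u\ge u_+(w(\beta))-O(\delta^2)\ \text{ if }Y\subset E.\tag{5}
$$

To see this at $(p_1,t_1)\in Y$, minimise $u+N(|p-p_1|^2+t_1-t)$ over $t\le t_1$. For large fixed $N$ the minimum is attained near $Y$. There $u_t-\Delta u\le5N$, so $g(u,w(\beta))\le5N\delta^2$. This gives (5) at the minimum point, and $u(p_1,t_1)$ is no smaller.

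Symmetrically, $b\le\beta$ gives $u\le u_+(w(\beta))+O(\delta^2)$, with $u_-$ in place of $u_+$ if $Y\subset G$. Thus the limit values of $u$ lie in $[u_-^*,u_+^*]$, and they equal $u_+^*$ on $E$ and $u_-^*$ on $G$. Integrating the equation for $b$ and applying Fatou's lemma gives

$$
b_E(p_0,t_0)\le\liminf b\le\limsup b\le-b_G(p_0,t_0)\tag{6}
$$

as $\delta\to0$ and $(p,t)\to(p_0,t_0)$.

*Step 2: fronts.* Let $d$ be a smooth truncation of the signed distance to a moving boundary, positive inside. On the boundary $d_t-\Delta d=V+\kappa$. For $\tilde u=Q(d/\delta)$ with $Q=Q_{w(\beta)}$,

$$
\tilde u_t-\Delta\tilde u-\frac{g(\tilde u,w(b))}{\delta^2}
=\frac{Q'}{\delta}\Big(d_t-\Delta d-\frac{V_{w(\beta)}}\delta\Big)+\frac{1-|\nabla d|^2}{\delta^2}Q''+\frac{\beta-b}{\alpha\delta}\,\frac{Q-q}{Q+q}.
$$

Here $V_{w(\beta)}/\delta\to\beta$. Near the boundary $|\nabla d|=1$, and elsewhere $Q'$ and $Q''$ are exponentially small. So $\tilde u$ is a subsolution if $V+\kappa<\beta<b$ with fixed margins. It is a supersolution if the inequalities are reversed. In both cases the last term leaves a margin of order $1/\delta$.

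*Step 3: part (b).* We treat $E$, since $G$ is symmetric. Choose $V+\kappa<\beta<\beta'<b_E$ at $(p_0,t_0)$. By (6), $b\ge\beta'$ on a small cylinder about this point.

Take a small smooth compact region $\Omega'\subset\Omega(t_0)$ that touches $\partial\Omega(t_0)$ only at $p_0$, with nearly the same curvature there. Give its boundary a smooth normal velocity that exceeds $V$ at $p_0$ and keeps velocity plus curvature below $\beta$ everywhere. At a slightly earlier time $t_1$, the region $\Omega'(t_1)$ lies in the interior of $\Omega(t_1)$, hence in $E(t_1)$.

Enlarge $\Omega'(t)$ slightly, preserving these strict properties, and form $\tilde u$. The differences $u_\pm(w(\beta'))-u_\pm(w(\beta))$ are positive and of exact order $\delta$. So (5) gives $u\ge\tilde u$ at time $t_1$ and on the side of the cylinder. Comparison, continued slightly past $t_0$, gives $(p_0,t_0)\in E$.

*Step 4: part (a).* Take $d$ constant near the membrane. For $E(0)$, use a rapidly shrinking disc inside $S$ with $\beta=-C_0-1$.

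For the upper bounds, use the disc of radius $r(t)$ or the complement of a rapidly shrinking disc, with $a<\beta<V+\kappa$. Let $d\ge2d_0>0$ on the stimuli at $t=0$. Add to $\tilde u$ the term
$$\exp\big(\nu_0(d-2d_0)/\delta-\nu_0t/\delta^2\big).$$
The sum dominates the initial data. Where $d\le d_0$ the added term is exponentially small, and the margin absorbs it. Where $d\ge d_0$, $g_u$ is bounded above by a negative constant at all values above $\tilde u$. So the sum is a supersolution for small fixed $\nu_0>0$. ∎

Call a moving closed region a *barrier* for $U$ if, once contained in $U$, it stays in $U$. Applying (b) at the first time of failure shows that $V+\kappa<b_U$ on the boundary suffices. Failure at an interior point is excluded by testing with a rapidly retreating half-plane, and part (a) keeps the membrane quiet.

For example, a small disc whose squared radius decreases at rate 3 is a barrier for either set. Therefore

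$$
K(t)\text{ lies within }2\sqrt t\text{ of }S\text{ for small }t.\tag{7}
$$

If $S$ splits into separated groups, then so does $K$ for a while, and we speak of the excitation of each group. The test in (b) is local. Hence barriers around different groups may be used together while their boundaries stay disjoint.

The next two propositions show that thin open arcs die and closed curves survive.

**Proposition 2.** *For a smooth Jordan curve $\Gamma$ there is a constant $C$ such that the following hold for an isolated group and small $\rho_0$.*

*(a) Excitation closer than $\rho_0$ to $\Gamma$ is within $\rho_0+Ct$ of $\Gamma$ a short time $t$ later.*

*(b) Excitation closer than $\rho_0$ to an arc that omits a length $C\rho_0$ of $\Gamma$ stays within $C\rho_0$ of the arc and vanishes within time $C\rho_0$.*

*(c) For a straight segment of length at most 1, the bounds in (b) may be taken as $3\rho_0$ and $2\rho_0$.*

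*Proof.* Use the tube of radius $\rho=\rho_0+Nt$, where $N=2+2\max|\kappa_\Gamma|$. On its sides $V+\kappa\ge2>a$, so its exterior is a barrier for $G$.

For an arc, let each end retreat at speed $1/\rho$. On the semicircular caps $V+\kappa\ge N-1/\rho+1/\rho>a$. Where a cap meets a side, test with the larger tube about the whole curve. An arc of length $l$ shrinks to a point when $\rho=\rho_0e^{Nl/2}$.

Now enclose the tube in a slightly larger disc whose squared radius $\rho^2$ decreases at rate 1. On this disc $V+\kappa=1/(2\rho)>a$. Doing so with two slightly different centres shows that nothing remains. For a segment, $N=2$ gives (c). ∎

Under curve shortening, $V=-\kappa$, a smooth Jordan curve stays smooth and embedded until it shrinks to a point [Gage & Hamilton, 1986; Grayson, 1987]. Disjoint curves stay disjoint.

**Proposition 3.** *Let $E(t_0)$ contain a smooth Jordan curve, and let $\mathcal C_t$ be its evolution by curve shortening. While $\mathcal C_t$ exists and $t\le0.3/\lambda$, the set $E(t)$ contains all points within $(t-t_0)/2$ of $\mathcal C_t$.*

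*Proof.* A smoothly moving Jordan curve with $|V+\kappa|<b_E$ stays in $E$, because a thin collar around it is a barrier. Apply this to the translates $\mathcal C_t+(t-t_0)\mathbf e$ with $|\mathbf e|\le1/2$, using $b_E\ge0.6$. ∎

We also need to cut off long thin barriers without disturbing their central part. Let $h$ be small and put $c=h^{-2}$. Choose a smooth function $\chi$ with $\chi(d)=d$ for $d\le h^2/8$, constant for $d\ge h^2/5$, and with $0\le\chi'\le1$ and $|\chi''|=O(c)$. Put

$$
\zeta(p,t)=h^2\exp\Big(c\big(\sqrt{|p|^2+h^4}-L(t)\big)\Big),\qquad L'\le-Mc,
$$

where $M$ is a large absolute constant. The set $\{\chi(d)\ge\zeta\}$ lies in $|p|<L(t)$. At any fixed distance inside that circle, $\zeta$ is exponentially small in $c$.

**Proposition 4.** *Let $d(p,t)$ be continuous, with $t\le2h^3$. Near the points where $\chi(d)=\zeta$ and $d<h^2/4$, let $d$ be smooth with $|\nabla d|=1$ and $|d_t|,|D^2d|\le3c$. Suppose that*

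$$
d_t-\Delta d\le b_U+5c^2\zeta\qquad\text{wherever }d=\zeta\le h^2/8.\tag{8}
$$

*Then $\{\chi(d)\ge\zeta\}$ is a barrier for $U$.*

*Proof.* Put $\Phi=\chi(d)-\zeta$. At a regular zero of $\Phi$ with unit tangent $\mathbf t$, we need
$$\Phi_t-D^2\Phi(\mathbf t,\mathbf t)-b_U|\nabla\Phi|<0.$$
We have $|b_U|\le2$, $|\nabla\zeta|\le c\zeta$, $|D^2\zeta|\le2c^2\zeta$ and $\zeta_t\ge Mc^2\zeta$. Below, $C$ is an absolute constant.

If $d\le h^2/8$, then $|\nabla\Phi-\nabla d|\le c\zeta\le1/8$. The expression is then at most $d_t-\Delta d-b_U+(C-M)c^2\zeta$, which is negative for large $M$.

Otherwise $h^2/8\le\zeta\le h^2/5$. Then $\Phi_t\le(3-M/8)c$, $|\nabla\Phi|\le2$ and $|D^2\Phi|\le Cc$, so the expression is again negative.

In this second range $\nabla\Phi$ may vanish at a first point of failure $(p_0,t_0)$. Taylor's formula then gives $\Phi>0$ on $|p-p_0|^2\le4(t_0-t)$ for $t$ slightly below $t_0$. The shrinking-disc barrier shows that $p_0\in U(t_0)$, so no failure occurs. ∎

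## 3. Binary collisions

Our switch is a thin loop with two overlapping free ends. The ends retract rapidly while their sides advance towards each other. If they merge, the loop closes and survives. If they miss, it dies.

The gap between the ends and the duration of this race are both of order $h^3$. An earlier excitation in the gap, lasting for a time of order $h^3$, leaves enough inhibitor to hold one side back by order $h^6$. We control all other normal displacements at the meeting point to order $h^7$.

**The colliding fragments.** We use an exact translating solution of $V+\kappa=a_0$, with $a_0\in[0.9,1.1]$. Such curves are known from the kinematic theory of autowaves [Brazhnik, 1996]. Let $\mathbf W=(-c,-a_0)$. Take the curve with tangent $(\cos\psi,\sin\psi)$, outward normal $\mathbf n=(\sin\psi,-\cos\psi)$ and curvature

$$
\kappa=a_0-\mathbf W\cdot\mathbf n=c\sin\psi+a_0(1-\cos\psi)=2|\mathbf W|\sin\frac\psi2\,\sin\frac{\psi_1-\psi}2 .\tag{9}
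$$

Here $0<\psi<\psi_1=\pi+2\psi_*$ and $\psi_*=\arctan(a_0/c)$. The two branches cross at a distance of order 1 to the left of the tip and enclose a convex region $A$.

At $\psi=\psi_*$ the normal $\mathbf n_*$ is orthogonal to $\mathbf W$, and $\kappa=a_0$. Place this point at the origin and put $A(t)=A+(t-h^3)\mathbf W$. Integrating $(dx,dy)=(\cos\psi,\sin\psi)\,d\psi/\kappa$ gives three facts for $0\le t\le2h^3$.

* **(F1)** $A(t)$ lies between two asymptotes, each advancing at normal speed $a_0$. A boundary point of curvature $\kappa$ is within $Ch^4\kappa$ of one of them, the lower one if $\psi\le\pi/2$. This holds because $\kappa$ is comparable to $c\min(\psi,\psi_1-\psi)$. The lower asymptote is the line $y=a_0(h^3-t)-O(h^4)$.
* **(F2)** $A(t)$ lies in $\{p\cdot\mathbf n_*\le0\}$. It also lies in $\{x\le h-ct+o(h)\}$, since $\int_{\psi_*}^{\pi/2}\cos\psi\,d\psi/\kappa=O(h^2\log(1/h))$.
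* **(F3)** For $-1/4\le x\le-2h$ its thickness is $(\pi-2a_0|x|+o(1))h^2$. Indeed $\int_0^\pi\sin\psi\,d\psi/\kappa=(\pi+o(1))h^2$, and the upper asymptote has slope $\tan2\psi_*$. Since also $\kappa\le c+3$, each boundary point with $x\ge-1/4$ has an inner tangent disc of radius $h^2/2$.

The second fragment is the reflection $-A(t)$. The two just touch, at the origin at time $h^3$.

**The switch.** A *track of clearance* $\ell\le1/20$ is a smooth Jordan curve $\Gamma$ that meets some disc of radius $5\ell$ exactly in a diameter. Take that diameter as the $x$-axis, with the origin at its midpoint. The *switch* with parameters $(a_0,h)$ is the union of two sets:

* the part of $A(0)\cup-A(0)$ in $|x|\le2\ell$;
* the closed $4h^2$-neighbourhood of the arc $\Gamma\setminus\{|x|<2\ell,\ y=0\}$.

The gap may hold an *insert*. This is any compact stimulus closer than $h^3/50$ to the segment $\Pi=\{|x|\le\ell/8,\ y=h^3/3\}$. All other stimuli must be at least $5\ell$ from $\Gamma$. Put

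$$
\sigma=10^{-5}\ell,\qquad\gamma_1=\min(1,\lambda\sigma^2/40).
$$

The insert is *silent* if it is empty or its excitation has vanished by time $h^4$. It *marks the gap* if, at time $h^3/4$, we have $\theta^-\ge\sigma h^3$ on a band

$$
|x|\le\ell/20,\quad|y-y_1|\le\sigma h^3,\qquad\text{for some }y_1\in[0.33h^3,\,0.35h^3].\tag{10}
$$

**Proposition 5.** *Fix a track and $\gamma\in(0,1]$. For all small $h$ the following hold, uniformly in $a$, $a_0$ and the insert.*

*(a) If $a\ge a_0+\gamma h^3$ and the insert is silent, then $E(h^3)$ contains a smooth Jordan curve that lies in the $2h^2$-neighbourhood of $\Gamma$ and is homotopic to $\Gamma$ there.*

*(b) If $a\le a_0-\gamma h^3$, the excitation of the switch and its insert vanishes by time $O(h^2)$.*

*(c) The conclusion of (b) also holds if $a\le a_0+\gamma_1h^3$ and the insert marks the gap.*

*Proof.* Constants $C$ depend only on $\lambda$. We choose $\mu$ large in terms of them, and then $h$ small. Unless stated otherwise, $L(t)=\ell-Mct$.

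Let $P(t)$ be the parallel region, at signed distance $\nu h^3t$, of
$$A(t)+(\pm\mu h^2t,\ z(t)),\qquad|\nu|\le\lambda+2,\quad z(0)=0.$$
Consider a point at distance $\zeta\le h^2/8$ from $\partial P(t)$. Let $\psi$ and $\kappa$ refer to the corresponding point of $\partial A$. A parallel curve at distance $e$ has curvature $\kappa/(1+e\kappa)$, and (9) gives $\sin\psi=h^2(\kappa-a_0(1-\cos\psi))$. So on the parallel curve through our point, velocity plus curvature equals

$$
a_0+\nu h^3-z'\cos\psi\pm\mu h^4\kappa+\mathcal E,\qquad|\mathcal E|\le Ch^4\kappa+3\mu h^4+2c^2\zeta.\tag{11}
$$

*The outer barrier.* Take the plus sign. Let $d$ be the distance to the union of $P(t)$ and the reflection of the same region with $z=0$. By (11), condition (8) for $G$ follows from

$$
a_0+\nu h^3-z'\cos\psi+(\mu-C)h^4\kappa-3\mu h^4+3c^2\zeta\ \ge\ a-\lambda\theta^-.\tag{12}
$$

When $z'=0$, this holds if $a_0+\nu h^3-a$ is at least a fixed positive multiple of $h^3$.

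The two regions come within $h^2$ of each other only in $|p|\le3h$, where $\zeta$ is exponentially small. So $d$ has the smoothness required in Proposition 4 while they stay at least $h^7$ apart.

We enclose the insert by the tube of Proposition 2(c). That tube stays in $|y-h^3/3|\le0.06h^3$ and disappears by time $h^3/25$. By (F1) it lies strictly inside $\{\chi(d)>\zeta\}$, so the two barriers can be used together.

*Proof of (b).* Take $\nu=-\gamma/2$ and $z=0$. Until $t=3h^3/4$ the two regions are separated by a horizontal gap of order $h^3$. Afterwards (F2) gives
$$P(t)\subset\{p\cdot\mathbf n_*\le-\gamma h^3t/2+O(\mu h^7)\},$$
so their distance is at least a positive multiple of $h^6$. The outer barrier is therefore valid until $t=2h^3$.

At that time, by (F2), the loop is quiet across its whole width where it passes through $|x|\le h/2$ near the origin. By Proposition 2(a), all excitation of the group is closer than $6h^2$ to $\Gamma$. It is thus that close to an arc omitting a length $h$, and Proposition 2(b) applies.

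*Proof of (c).* Take $\nu=2\gamma_1$. The lower asymptote has height in $[y_1-\sigma h^3/2,\,y_1]$ during a time interval of length $\sigma h^3/(2a_0)$, contained in $[h^3/2,\,3h^3/4]$. Let $z$ increase smoothly from $0$ to $\lambda\sigma^2h^6/4$ during that interval, with $z'\le\lambda\sigma h^3$. Let $L$ drop faster during $[h^3/4,\,h^3/2]$, so that afterwards $\ell/40\le L\le\ell/20$.

In (12) only the points with $z'>0$ and $\psi<\pi/2$ need attention. If such a point lies in the band (10), then $\lambda\theta^-\ge z'$. If it does not, (F1) forces $Ch^4\kappa+\zeta\ge\sigma h^3/4$. In that case $z'\le4\lambda(Ch^4\kappa+\zeta)$, which the terms in $\kappa$ and $\zeta$ absorb. So (12) holds.

Until $t=3h^3/4$ the regions are separated by a horizontal gap as before. Afterwards their separation in the direction $\mathbf n_*$ is at least
$$
\tfrac14\lambda\sigma^2h^6\cos\psi_*-8\gamma_1h^6-O(\mu h^7)\ \ge\ \big(\lambda\sigma^2/20-o(1)\big)h^6.
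$$
The argument now ends as in (b).

*Proof of (a).* Take the minus sign, $\nu=\gamma/2$ and $z=0$. Let $d$ be the signed depth inside $P(t)$, for $t\le h^3$. It has the required smoothness by (F3). Condition (8) for $E$ follows from

$$
\lambda\theta^+\ \le\ a-a_0-\gamma h^3/2+(\mu-C)h^4\kappa-3\mu h^4+3c^2\zeta.\tag{13}
$$

If $a\ge a_0+(\lambda+1)h^3$, the trivial bound $\theta^+\le h^3$ proves (13).

Otherwise use the outer barrier with $\nu=\lambda+2$ and $z=0$. By (F1) it is valid until $h^3-Ch^4$. Let $(p,t)$ satisfy $d=\zeta\le h^2/8$. The insert is silent and $\zeta$ increases with time. So for $h^4\le t'\le\min(t,\,h^3-Ch^4)$, the point $p$ can lie in $K(t')$ only if it is within $\zeta(p,t)+h^4$ of $A(t')$ or of $-A(t')$.

At time $t$, the point $p$ is at most $Ch^4\kappa+\zeta+h^4$ behind one asymptote of $A(t)$. Its height is at least $-Ch^4$, so it is at most $Ch^4$ behind the horizontal asymptote of $-A(t)$. These lines advance at speed $a_0$. Adding the two omitted time intervals gives
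$$\theta^+(p,t)\le C(h^4\kappa+h^4+\zeta),$$
and (13) follows. Thus $\{\chi(d)\ge\zeta\}\subset E$ until time $h^3$.

At that time the shift $\mu h^5$ has normal component $O(\mu h^7)$ at the origin. The inner tangent disc shows that the origin is within $O(\mu h^7+\mu^2h^8)$ of the shifted copy of $A$. So its depth in $P(h^3)$ is at least $\gamma h^6/4$. The convex set $\{d\ge h^7\}$ therefore contains the segment from the origin to $(-\ell/4,h^2)$. On this segment $\zeta<h^7$, so the segment lies in $E(h^3)$. By symmetry, so does its reflection.

Continue the path along $y=h^2$ to $x=-3\ell$, step down to $\Gamma$, follow $\Gamma$ round, and return symmetrically. Each point $p$ of this continuation lies on a curve parallel to $\Gamma$ whose $h^2/2$-neighbourhood, within distance $\ell/8$ of $p$, is stimulated. Let that neighbourhood narrow at the fixed speed $2+2\max|\kappa_\Gamma|$. Proposition 4, centred at $p$ with $L(0)=\ell/8$, gives $p\in E(h^3)$. We have found a simple closed path in the open set $E(h^3)$, and it remains only to round its corners. ∎

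## 4. Polymorphic gates

Consider a group of stimuli lying within $\tau$ of a track $\Gamma$. With *tolerance* $\tau$, the group *fires* if, at some time at most $\tau$, $E$ contains a smooth Jordan curve homotopic to $\Gamma$ within its $\tau$-neighbourhood. It *fades* if its excitation has vanished by time $\tau$.

We first show that a loop which fires can serve as an input to a larger switch. An *inner track* of a switch is a smooth convex curve that contains the two segments $y=h^3/3\pm\rho$, $|x|\le\ell/8$, and lies within $3\rho/2$ of $\Pi$. Here $h^3/200\le\rho\le h^3/100$.

**Proposition 6.** *For small $h$, if a group on an inner track fires with tolerance $h^9$, then the insert marks the gap.*

*Proof.* Let the group fire at time $t_0$, and evolve its Jordan curve by curve shortening. Put $y_1=h^3/3+\rho$. The curve stays below the line $y=y_1+h^9$. It also encloses the shrinking oval of Angenent [1992],
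$$
\cos k(y-h^3/3)=e^{k^2(t-t_0)-k\ell/10}\cosh kx,\qquad k=\frac{\pi}{2(\rho-h^4)},
$$
which is an exact solution of curve shortening.

For $t-t_0\le T=\ell\rho/70$ and $|x|\le\ell/20$, the right side is at most $e^{-k\ell/40}$. So the curve passes within $2h^4$ of each point $(x,y_1)$ with $|x|\le\ell/20$. By Proposition 3, the band of half-width $T/5$ about these points lies in $E$ for $T/2\le t-t_0\le T$. Since $T/5\ge\sigma h^3$, the gap is marked. ∎

Next, a large loop which fires produces a visible output. Fix an output radius $R'$ with $2<R'<R$.

**Proposition 7.** *The following holds for all small $\eta>0$, depending only on $\lambda$, $R$ and $R'$. Let $S\subset\{|p|<2+\eta\}$. Suppose that for some $t_0\le\eta$ the set $E(t_0)$ contains a smooth Jordan curve going round the annulus $2\le|p|\le2+\eta$. Then at some later time $E$ contains the whole circle $|p|=R'$.*

*Proof.* Put $t_1=t_0+4\eta$. Under curve shortening the curve lies at time $t_1$ between the radii $r_1=\sqrt{4-8\eta}$ and $r_1+2\eta$. It meets every ray from the centre. So $E(t_1)$ contains the circle of radius $r_1$, by Proposition 3.

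Let $r'=a-1/r+\eta$ with $r(0)=2+\eta$. Then $0.4\le r'\le1.2$, and $K(t)\subset\{|p|\le r(t)\}$ by Proposition 1(a). Put
$$e(t)=(r(t_1)-r_1)\exp\big((3+3\lambda)(t-t_1)\big),$$
so that $\eta\le e(t_1)\le10\eta$. For small $\eta$, $e$ stays as small as we wish up to time $3R$.

On the circle of radius $r-e$ we have $\theta^+\le e/0.4$. Hence
$$
0<V+\kappa=a+\eta-(3+3\lambda)e+\frac{e}{r(r-e)}<a-2.5\lambda e\le b_E .
$$
As in Proposition 3, this circle stays in $E$. It reaches $R'$ before $r$ reaches $R$. ∎

Let the light be described by $a=1+\omega s$ with $0\le s\le1$. We consider formulas made of NOR gates with any positive number of arguments. Each leaf is an input bit $x_i$ or a *light test* $[s>s_k]$, with $0<s_k<1$.

**Proposition 8.** *Fix such a formula and a compact set $J\subset[0,1]$ containing none of its thresholds. Fix a track of clearance $\ell$ inside the vesicle and a small tolerance $\tau\le\ell^2/4$. Then there are $\omega\in(0,0.1)$ and disjoint compact sets $Z,X_1,\dots,X_n$ within $\tau$ of the track, with the following property. For every $\mathbf x\in\{0,1\}^n$ and $s\in J$, the stimulus*
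$$S(\mathbf x)=Z\cup\bigcup_{i:\,x_i=1}X_i$$
*fires if the formula is true and fades if it is false. One loop is used for each node of the formula.*

*Proof.* Give the root the prescribed track and work down the formula.

At a NOR gate, place a switch with $a_0=1-\gamma_1h^3/2$. Choose $h$ so small that Proposition 6 holds and that Proposition 5, with $\gamma=\gamma_1/2$, holds within the tolerance of the node. Give the children nested inner tracks at mutual distances of order $h^3$, each with clearance $h^4$ and tolerance $h^9$. For small $h$, the groups of the children form an admissible insert, and each child's track is at least $5h^4$ from all stimuli outside its group. By (7), each group is isolated until its tolerance time.

At an input leaf, take a thin closed ring around the track and assign it to the appropriate $X_i$. It fires at time $0$ if it is present and fades trivially if it is absent.

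Now choose $\omega$ smaller than $\gamma_1h^3/2$ for every NOR gate. After that, place at each light test a switch without insert, with $a_0=1+\omega s_k$. Choose its $h$ so small that $h^3\le\omega\operatorname{dist}(s_k,J)$ and that Proposition 5 holds with $\gamma=1$ within the tolerance. By parts (a) and (b), this switch fires if $s>s_k$ and fades if $s<s_k$. Let $Z$ be the union of all the switches.

We verify the gates by induction from the leaves. At every NOR gate
$$\gamma_1h^3/2\le a-a_0\le\gamma_1h^3 .$$
If all its children fade, its insert is silent, and it fires by Proposition 5(a). If some child fires, the gap is marked by Proposition 6, and the gate fades by Proposition 5(c). ∎

We can now state the main result, which concerns the Oregonator equations themselves at positive $\epsilon$.

**Proposition 9.** *Fix $\lambda>0$ and $2<R'<R$. Let $F_1,\dots,F_m$ be any Boolean functions of $n$ variables, and let $J_1,\dots,J_m\subset(0,1)$ be any disjoint closed intervals. There are disjoint compact sets $Z,X_1,\dots,X_n\subset\{|p|<R'\}$ and numbers $\omega,\delta_0>0$ with the following property.*

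*Let $0<\delta<\delta_0$ and $s\in J_j$, and define $\epsilon$ and $\phi$ by (3) with $a=1+\omega s$. Stimulate the vesicle on $S(\mathbf x)$. Then, in the scaled units, the solution of (1) behaves as follows.*

* *If $F_j(\mathbf x)=1$, then at some time $u>0.4$ on the whole circle $|p|=R'$.*
* *If $F_j(\mathbf x)=0$, then $u\le0.04$ on $|p|\ge R'$ for all $t\ge0$, and throughout the vesicle for all $t\ge1$.*

*The same holds if the stimulated set is altered arbitrarily within distance $\delta_0$ of its boundary.*

*Proof.* Enclose the $J_j$ in disjoint open intervals $(s_j^-,s_j^+)$ with end points in $(0,1)$. Write
$$
\bigvee_{j=1}^m\Big(F_j(\mathbf x)\wedge[s>s_j^-]\wedge\neg[s>s_j^+]\Big)
$$
as a NOR formula. Take a small $\eta$ from Proposition 7. Choose a track going round the open annulus $2<|p|<2+\eta$, and a small tolerance $\tau<\eta$ whose closed neighbourhood of the track stays in that annulus. Proposition 8, with $J=\bigcup J_j$, supplies $\omega$ and the sets.

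Suppose that no $\delta_0$ works. Then there is a sequence of failures in which $\delta$ and the size of the alteration tend to zero. Passing to a subsequence, we may assume that $\mathbf x$ and $j$ are fixed and that $s$ converges in $J_j$. Form $E$ and $G$ for this sequence.

If $F_j(\mathbf x)=1$, the root fires, and Proposition 7 puts the output circle in $E$. By compactness, $u\ge u_e>0.4$ on it for all late members of the sequence.

If $F_j(\mathbf x)=0$, the root fades. By (7) and compactness, for all late members $u\le0.04$ on $\{|p|\ge R'\}\times[0,\tau]$ and on the whole vesicle at time $\tau$. By (2), $fv+\phi>H(0.04)$ at all times. The constant $0.04$ is therefore a supersolution of the equation for $u$, and the bound persists for all $t\ge\tau$.

Both cases contradict the choice of the sequence. ∎

With $n=m=2$ this gives an XNOR/NOR gate. With $n=2$ and $m=16$ it gives one gate that runs through all two-input functions, in any prescribed order, as the light is dimmed. In general the disjunctive normal form needs $O(m(n+1)2^n)$ loops and four levels of NOR gates.

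## 5. Conclusion

We have proved that a single homogeneous Oregonator vesicle can implement any finite list of Boolean functions, selected by uniform illumination alone. The gate works on whole intervals of illumination and tolerates small errors in the stimuli. Negation comes from a refractory trace, as in earlier BZ gates [De Lacy Costello et al., 2011]. What is new is that a weak trace decides whether a loop closes, and a closed loop leaves such a trace in turn. This allows cascading to any depth without walls.

The case $n=0$ has a consequence outside computing. One fixed stimulus can alternate arbitrarily many times between ignition and failure as the illumination increases. A stimulus therefore need not have a single ignition threshold.

The construction is an existence proof and has not been simulated. We give no numerical value for $\delta_0$, the illumination window is very narrow, and feature sizes shrink rapidly with the depth of the formula. Each input also occupies one ring for each of its occurrences in the formula. It remains open whether the same universality holds at moderate $\epsilon$, or with each input entering through a single pore.

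## References

Adamatzky A. [2004] Collision-based computing in Belousov–Zhabotinsky medium. *Chaos Solitons Fractals* 21, 1259–1264.

Adamatzky A. [2017] Fredkin and Toffoli gates implemented in Oregonator model of Belousov–Zhabotinsky medium. *Int. J. Bifurcation Chaos* 27; arXiv:1612.08254.

Adamatzky A., De Lacy Costello B., Bull L. [2010] On polymorphic logical gates in sub-excitable chemical medium. arXiv:1007.0034.

Angenent S. [1992] Shrinking doughnuts. In *Nonlinear Diffusion Equations and Their Equilibrium States 3*, Birkhäuser, 21–38.

Barles G., Souganidis P. E. [1998] A new approach to front propagation problems: theory and applications. *Arch. Rational Mech. Anal.* 141, 237–296.

Beato V., Engel H. [2003] Pulse propagation in a model for the photosensitive Belousov–Zhabotinsky reaction with external noise. *Proc. SPIE* 5114, 353–362.

Brazhnik P. K. [1996] Exact solutions for the kinematic model of autowaves in two-dimensional excitable media. *Physica D* 94, 205–220.

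Chen X. [1992] Generation and propagation of interfaces in reaction-diffusion systems. *Trans. Amer. Math. Soc.* 334, 877–913.

De Lacy Costello B., Adamatzky A., Jahan I., Zhang L. [2011] Towards constructing one-bit binary adder in excitable chemical medium. *Chem. Phys.* 381, 88; arXiv:1010.4694.

Egbert M., Gagnon J.-S., Pérez-Mercader J. [2018] Dynamic modulation of external conditions can transform chemistry into logic gates. arXiv:1807.00031.

Field R. J., Noyes R. M. [1974] Oscillations in chemical systems. IV. *J. Chem. Phys.* 60, 1877–1884.

Fife P. C., McLeod J. B. [1977] The approach of solutions of nonlinear diffusion equations to travelling front solutions. *Arch. Rational Mech. Anal.* 65, 335–361.

Gage M., Hamilton R. S. [1986] The heat equation shrinking convex plane curves. *J. Differential Geom.* 23, 69–96.

Grayson M. [1987] The heat equation shrinks embedded plane curves to round points. *J. Differential Geom.* 26, 285–314.

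Hakim V., Karma A. [1999] Theory of spiral wave dynamics in weakly excitable media: asymptotic reduction to a kinematic model and applications. *Phys. Rev. E* 60, 5073–5105.

Hjelmfelt A., Weinberger E. D., Ross J. [1991] Chemical implementation of neural networks and Turing machines. *Proc. Natl. Acad. Sci. USA* 88, 10983–10987.

Holley J., Jahan I., De Lacy Costello B., Bull L., Adamatzky A. [2011] Logical and arithmetic circuits in Belousov Zhabotinsky encapsulated discs. arXiv:1110.5470.

Magnasco M. O. [1997] Chemical kinetics is Turing universal. *Phys. Rev. Lett.* 78, 1190–1193.

Soravia P., Souganidis P. E. [1996] Phase-field theory for FitzHugh–Nagumo-type systems. *SIAM J. Math. Anal.* 27, 1341–1359.

Stevens W. M., Adamatzky A., Jahan I., De Lacy Costello B. [2012] Time-dependent wave selection for information processing in excitable media. arXiv:1204.5345.

Tóth Á., Showalter K. [1995] Logic gates in excitable media. *J. Chem. Phys.* 103, 2058–2066.

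*Turing's equations are Turing universal* [2026]. arXiv:2612.19500.
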